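\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Qc}{\mathcal{Q}_c}

\begin{document}
\title{Zero-Delay Coding of Linear Vector Markov Sources: A Short Proof of the Optimality of Stationary Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fixed-rate zero-delay coding of a stable linear Markov source in $\R^d$ is considered under mean squared distortion, for quantizers with $M$ convex cells. A short proof is given of the theorem of Ghomi, Linder, and Y\"uksel that a deterministic stationary policy minimizes the long-term average distortion, and that its distortion over $T$ steps is within $O(1/T)$ of the minimum. The equicontinuity theory of the original proof is replaced by one growth bound, which comes from the monotonicity of the value function on unnormalized measures. If $M\ge d+2$, the proof covers every source of the original theorem. If $M\le d+1$, it needs the noise to satisfy $\E[\|W\|^2\log^+\|W\|]<\infty$, slightly more than the finite variance assumed originally. The remaining case is not settled here. It would follow at once from a step of the original proof that does not appear to be justified for convex cells.
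\end{abstract}

\begin{IEEEkeywords}
Quantization, zero-delay coding, average cost optimality
\end{IEEEkeywords}

\section{Introduction}

When a signal must be reproduced as it unfolds, for instance inside a feedback loop, neither end of the link can wait for a block of samples. This paper concerns the best long-run performance available under that constraint.

Let $\{X_t\}_{t\ge0}$ be a Markov source in $\R^d$ with initial distribution $\pi_0$ and transition kernel $P$. A coding policy $\Pi$ sends at time $t$ a symbol $q_t\in\M=\{1,\dots,M\}$, computed from $X_0,\dots,X_t$ and the earlier symbols $q_{[0,t-1]}$. The decoder forms a reproduction $U_t\in\R^d$ from $q_{[0,t]}$. For squared error the best choice is $U_t=\E[X_t\,|\,q_{[0,t]}]$. With this decoder, the finite and infinite horizon distortions are
\[
J(\pi_0,\Pi,T)=\frac1T\sum_{t=0}^{T-1}\E\big[\|X_t-U_t\|^2\big],\qquad
J(\pi_0,\Pi)=\limsup_{T\to\infty}J(\pi_0,\Pi,T).
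\]

\subsection{Brief literature review and contributions}

Over a finite horizon, Witsenhausen \cite{Wit} showed that the encoder may discard past source samples. Walrand and Varaiya \cite{WV} showed that it may choose its quantizer from the conditional law of $X_t$ given $q_{[0,t-1]}$; see \cite{Yuk} for sources in $\R^d$. The average cost problem was cast as a stochastic control problem in \cite{BMT}. It was then studied in \cite{LY} for quantizers with convex cells, and in \cite{WLY} for finite alphabets.

For stable linear sources and convex cells, Ghomi, Linder, and Y\"uksel \cite[Theorem~4]{GLY} state that an optimal deterministic stationary policy exists and that its distortion converges at rate $O(1/T)$. Their proof, the only one known to us, solves the discounted problem on a Wasserstein space and obtains equicontinuity of the value functions by a coupling. It then passes to the average cost optimality equation through the Arzel\`a--Ascoli theorem and a generalized dominated convergence theorem.

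\medskip
\noindent\textit{Contributions:}

We give a proof that uses none of these tools and no lemma of \cite{GLY}. Translation invariance shows that the discounted value function is smallest at the point masses. Its excess $h_\beta$ over this minimum is then monotone in the initial measure. Monotonicity leads to a bound on $h_\beta$, uniform in the discount factor, and both parts of the theorem follow from that bound.

\emph{The result falls short of the full statement in \cite{GLY} in one case}, namely when $M\le d+1$ and also $\E[\|W_0\|^2\log^+\|W_0\|]=\infty$, where $W_0$ is the noise. In that case we prove optimality only for some initial distributions, and we do not obtain the rate (Remark~\ref{rem:rest}). If the coupling step of \cite{GLY} is granted, our proof covers this case too. We could not justify that step for convex cells and do not use it (Remark~\ref{rem:gap}). Gaussian noise, and any admissible noise with a moment of order above two, is covered for all $M$ and $d$.

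The proof draws on the following earlier ideas.
\begin{itemize}
\item The value function of a partially observed problem is an infimum of linear functionals \cite{SS}. For finite state spaces, concavity and domination of one belief by another were used to bound relative values in \cite{Pla,HCA}. Our argument for $M\ge d+2$ is closest to that of Hsu \cite{Hsu}, who compares the optimal policy from the best belief with a different policy from the worst one. The new points here are the unbounded state space and cost, and the use of convex cells to produce the domination.
\item Our argument for small $M$ combines a drift condition with a local minorization, as is done for filter stability in \cite{DFMP}. The weight function is chosen as in \cite{HM}.
\item The passage to an average cost optimality \emph{inequality} through a generalized lower limit is due to Sch\"al \cite{Sch} and Feinberg, Kasyanov, and Zadoianchuk \cite{FKZ}. Compactness of the quantizers with convex cells is from \cite{YL}. We include short proofs of both.
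\end{itemize}

Section~II sets up the notation and states two elementary lemmas, which are proved in the Appendix. Section~III states the main theorem, derives the bound for the discounted problem, and deduces the theorem.

\section{Preliminaries and Some Supporting Results}

We work with unnormalized measures, which makes the filter linear. Put $s(x)=\|x\|^2$. For a finite Borel measure $\mu$ on $\R^d$, write $|\mu|$ for its mass, $\mu(f)$ for $\int f\,d\mu$, and $\mu|_B$ for its restriction to $B$. Let $\F$ be the set of finite measures with $\mu(s)<\infty$. Let $\Z\subset\F$ consist of those that have a density. We identify them with their densities and give $\Z$ the $L^1$ metric. The image of $\mu$ under the transition kernel is $\mu P$. For the sources of Section~III, $P$ maps $\F$ into $\Z$.

\begin{definition}
$\Qc$ is the set of Borel maps $Q:\R^d\to\M$ whose cells $Q^{-1}(i)$ are convex, possibly empty. When the quantizer $Q$ is understood, $\mu^i$ denotes $\mu|_{Q^{-1}(i)}$. The one-stage cost is
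\[
c(\mu,Q)=\sum_{i=1}^M e(\mu^i),\qquad e(\mu)=\inf_{u\in\R^d}\int\|x-u\|^2\mu(dx).
\]
\end{definition}

\begin{definition}
Let $\pi_t$ be the conditional law of $X_t$ given $q_{[0,t-1]}$. A policy is in ${\bf\Pi}^C_W$ if $q_t=Q_t(X_t)$, where $Q_t=\hat\eta_t(\pi_t)\in\Qc$ for some maps $\hat\eta_t$. It is in ${\bf\Pi}^C_{WS}$ if, in addition, $\hat\eta_t$ does not depend on $t$.
\end{definition}

Fix $\pi_0\in\F$ and $\Pi\in{\bf\Pi}^C_W$, and let $Q_w$ be the quantizer used after the word $w\in\M^t$ has been sent. Define $\lambda_w(B)=\Pr(q_{[0,t-1]}=w,\ X_t\in B)$. Then $\pi_t=\lambda_w/|\lambda_w|$ when $q_{[0,t-1]}=w$, and
\begin{equation}\label{eq:tree}
\lambda_{wi}=\lambda_w^iP,\qquad \sum_{w\in\M^t}\lambda_w=\pi_0P^t,\qquad
T\,J(\pi_0,\Pi,T)=\sum_{t<T}\sum_{w\in\M^t}c(\lambda_w,Q_w).
\end{equation}

For topological purposes we identify quantizers that agree almost everywhere. The distance between $Q$ and $Q'$ is the standard Gaussian measure of $\{Q\ne Q'\}$.

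\begin{lemma}\label{lem:compact}
$\Qc$ is compact.
\end{lemma}

\begin{lemma}\label{lem:cont}
On $\Z\times\Qc$, each map $(\mu,Q)\mapsto\mu^iP\in\Z$ is continuous, and $c$ is lower semicontinuous.
\end{lemma}

The only result we import from control theory is the following selection theorem.

\begin{theorem}[{\cite[Proposition~7.33]{BS}}]\label{thm:sel}
Let $\mathsf X$ be a metric space, $\mathsf Y$ a compact metric space, and $F:\mathsf X\times\mathsf Y\to[0,\infty]$ lower semicontinuous. Then some Borel map $\phi:\mathsf X\to\mathsf Y$ satisfies $F(x,\phi(x))=\min_yF(x,y)$ for all $x$.
\end{theorem}

\section{Infinite Horizon Problem for Linear Sources}

\begin{assumption}\label{ass}
The source obeys $X_{t+1}=AX_t+W_t$, where the $W_t$ are i.i.d.\ and independent of $X_0$. Moreover:
\begin{itemize}
\item[(i)] The singular values of $A$ are at most $\alpha$, for some $\alpha\in(0,1)$.
\item[(ii)] $W_0$ has a positive, bounded, continuous density $\varphi$.
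\item[(iii)] $W_0$ and $X_0$ have finite second moments.
\end{itemize}
\end{assumption}

This is implied by \cite[Assumption~2]{GLY}, which also asks that $\varphi$ be Lipschitz and that $\pi_0$ have a density or be a point mass. The next condition is not present in \cite{GLY}.

\begin{condition}\label{cond}
At least one of the following holds: (a) $M\ge d+2$; (b) $\E[\|W_0\|^2\log^+\|W_0\|]<\infty$.
\end{condition}

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass} and Condition~\ref{cond}, there are a policy $\Pi^*\in{\bf\Pi}^C_{WS}$ and constants $g,K<\infty$, none depending on $\pi_0$, such that:
\begin{itemize}
\item[(i)] For every $\pi_0$,
\[
g=J(\pi_0,\Pi^*)=\inf_{\Pi\in{\bf\Pi}^C_W}J(\pi_0,\Pi)=\min_{\Pi\in{\bf\Pi}^C_{WS}}J(\pi_0,\Pi).
\]
\item[(ii)] For every $\pi_0$ and $T\ge1$,
\[
\big|J(\pi_0,\Pi^*,T)-J(\pi_0,\Pi^*)\big|\le\frac{K\,(1+\E[\|X_0\|^2])}{T}.
\]
\end{itemize}
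\end{theorem}

The proof is given in Section~\ref{sec:proof}. It rests on a bound for the discounted problem, which we establish first.

\subsection{The Discounted Cost Problem}

We begin with a moment estimate. Put $Z_j=\|W_j\|^2/(1-\alpha)^2$, $\omega(a)=\E[(Z_0-a)^+]$, and $b=\omega(0)$. We have
\[
\|X_t\|\le\alpha^t\|X_0\|+\sum_{j<t}(1-\alpha)\alpha^j\sqrt{Z_{t-1-j}},
\]
and the coefficients on the right sum to one. Jensen's inequality for $y\mapsto(y^2-a)^+$ therefore gives, for $\mu\in\F$ and $a\ge0$,
\begin{equation}\label{eq:mom}
\mu P^t\big((s-a)^+\big)\le\alpha^t\mu(s)+\omega(a)|\mu|.
\end{equation}
In particular, $\mu P^t(s)\le\alpha^t\mu(s)+b|\mu|$.

Let $\beta\in[\frac12,1)$. A \emph{tree code} assigns to every finite word over $\M$ a quantizer in $\Qc$ and $M$ reproduction points, to be used after that word has been sent. Its cost function is
\[
f(x)=\E\Big[\sum_{t\ge0}\beta^t\|X_t-U_t\|^2\,\Big|\,X_0=x\Big].
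\]
For $\mu\in\F$, let $V_\beta(\mu)$ be the infimum of $\mu(f)$ over all tree codes, and set
\[
h_\beta(\mu)=V_\beta(\mu)-V_\beta(\delta_0)|\mu|,\qquad \rho_\beta=(1-\beta)V_\beta(\delta_0).
\]

\begin{lemma}\label{lem:basic}
The function $h_\beta$ is nonnegative, positively homogeneous, and invariant under translations of $\mu$. It is monotone:
\begin{equation}\label{eq:mono}
\mu\le r\nu\quad\Longrightarrow\quad h_\beta(\mu)\le r\,h_\beta(\nu).
\end{equation}
It satisfies the discounted cost optimality equation
\begin{equation}\label{eq:dcoe}
\rho_\beta|\mu|+h_\beta(\mu)=\inf_{Q\in\Qc}\Big(c(\mu,Q)+\beta\sum_ih_\beta(\mu^iP)\Big).
\end{equation}
Finally, $h_\beta(\mu)\le(\mu(s)+b|\mu|)/(1-\beta)$, $\ 0\le\rho_\beta\le b$, and $h_\beta(\varphi)\le2b$.
\end{lemma}

\begin{proof}
Adding $z$ to $X_0$ adds $A^tz$ to $X_t$. Shifting the cells and reproduction points at each time $t$ by $A^tz$ preserves convexity, so $V_\beta$ is translation invariant. Hence every tree code has $f(x)\ge V_\beta(\delta_x)=V_\beta(\delta_0)$ for all $x$. Thus $h_\beta(\mu)=\inf\mu(f-V_\beta(\delta_0))$ is an infimum of integrals of nonnegative functions. This gives nonnegativity, homogeneity, and \eqref{eq:mono}.

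A tree code consists of a first quantizer $Q$, points $u_i$, and $M$ further tree codes with cost functions $f_i$, all chosen freely. Its cost is
\[
\mu(f)=\sum_i\Big(\int\|x-u_i\|^2\mu^i(dx)+\beta\,\mu^iP(f_i)\Big).
\]
Taking infima gives \eqref{eq:dcoe}.

The code with all reproduction points at $0$ shows, by \eqref{eq:mom}, that $V_\beta(\mu)\le(\mu(s)+b|\mu|)/(1-\beta)$. This gives the bounds on $h_\beta(\mu)$ and $\rho_\beta$. At $\mu=\delta_0$, equation \eqref{eq:dcoe} reads $\rho_\beta=\beta h_\beta(\varphi)$, so $h_\beta(\varphi)\le 2b$.
\end{proof}

Since $c(\mu,Q)\le\mu(s)$, it follows from \eqref{eq:dcoe} that for every $Q\in\Qc$,
\begin{equation}\label{eq:step}
h_\beta(\mu)\le\mu(s)+\sum_ih_\beta(\mu^iP).
\end{equation}

We next choose a weight function. Fix $\tau\in(\alpha,1)$, and then $L\ge\max\{1,b/\alpha\}$ so large that $\kappa=1+b/L$ satisfies $\kappa\tau<1$. Put $v=L+s$. Fix a closed simplex $\Delta$ so large that $v\le(\tau/\alpha)s$ outside $\Delta$. By \eqref{eq:mom},
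\begin{equation}\label{eq:drift}
\mu P^t(v)\le\alpha^t\mu(s)+\kappa L|\mu|\le\kappa\,\mu(v),\qquad
\mu P(v1_{\Delta^c})\le\tau\,\mu(v).
\end{equation}

\begin{theorem}\label{thm:bound}
Under Assumption~\ref{ass} and Condition~\ref{cond}, there is a constant $K_0$ such that $h_\beta(\mu)\le K_0\,\mu(v)$ for all $\beta\in[\frac12,1)$ and $\mu\in\F$.
\end{theorem}

In the proof we fix $\beta$, write $h=h_\beta$, and set
\[
H=\sup_{\mu\in\F,\ \mu\ne0}\frac{h(\mu P)}{\mu(v)},
\]
which is finite by Lemma~\ref{lem:basic}. By \eqref{eq:step} with the one-cell quantizer, $h(\mu)\le(1+H)\mu(v)$. It therefore suffices to bound $H$ independently of $\beta$. Constants denoted by $C$, $C_1$, $C_2$ do not depend on $\beta$ or on the measures involved.

\begin{proof}[Proof of Theorem~\ref{thm:bound} under Condition~\ref{cond}(a)]
Let $\ell$ be Lebesgue measure on $\Delta$. We first bound $h(\ell P)$. Take $dM+1$ points, no $d+1$ of them in a hyperplane. Dilate them until every simplex spanned by $d+1$ of them contains a translate of $\Delta$. Let $\delta>0$ be the minimum of $\varphi$ on their convex hull.

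For any $Q\in\Qc$, some cell $i$ contains $d+1$ of the points, and hence their simplex. So $\varphi^i$ dominates a translate of $\delta\ell$, and $\varphi^iP$ dominates a translate of $\delta\,\ell P$. Lemma~\ref{lem:basic}, with $\mu=\varphi$ in \eqref{eq:dcoe}, now gives
\[
\beta\delta\,h(\ell P)\le\rho_\beta+h(\varphi)\le3b.
\]

Write $\Delta$ as an intersection of half-spaces $E_1,\dots,E_{d+1}$. The set $\Delta$ and the $d+1$ sets $(E_1\cap\dots\cap E_{j-1})\setminus E_j$ are convex and partition $\R^d$. Since $M\ge d+2$, they are the cells of a quantizer in $\Qc$. Apply \eqref{eq:step} to $\mu P$ with this quantizer. On the cell $\Delta$ use $(\mu P)|_\Delta\le\|\varphi\|_\infty|\mu|\,\ell$, and on the other cells use the definition of $H$. With \eqref{eq:drift} we obtain
\[
h(\mu P)\le\mu P(s)+\|\varphi\|_\infty|\mu|\,h(\ell P)+H\,\mu P(v1_{\Delta^c})\le(C+\tau H)\,\mu(v).
\]
Hence $H\le C/(1-\tau)$.
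\end{proof}

For smaller $M$ we do not have this quantizer. Instead we split a measure into a part $\mu$ on which $h$ is controlled and a small remainder $\nu$. We use the quantizers that suit $\mu$, and move mass from $\nu$ to $\mu$ at every step. Progress is measured by
\[
\Psi(\lambda,\nu)=\sqrt{\lambda(v)\,\nu(v)},\qquad\lambda=\mu+\nu .
\]
Note that $\Psi(\lambda,\nu)\ge|\nu|$. Put $\theta=\sqrt{\kappa\tau}<1$.

\begin{lemma}\label{lem:absorb}
Let $\lambda=\mu+\nu$ with $\mu,\nu\in\F$.
\begin{itemize}
\item[(i)] There is a splitting $\lambda P=\mu'+\nu'$ with $\mu',\nu'\in\F$ such that
\[
|\nu'|\le|\nu|,\qquad\Psi(\lambda P,\nu')\le\theta\,\Psi(\lambda,\nu),\qquad h(\mu')\le h(\mu P)+C_1H|\nu|.
\]
\item[(ii)] There is a measure $\xi\le\lambda$ with $|\xi|\le2|\nu|$ and $e(\lambda)-e(\mu)\le2\,\xi(s)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $R=\kappa L/(\tau-\alpha)$. If $\lambda(v)>R|\lambda|$, take $\mu'=\mu P$ and $\nu'=\nu P$. By \eqref{eq:drift}, $\lambda P(v)\le\tau\lambda(v)$ and $\nu'(v)\le\kappa\nu(v)$, and the claims follow.

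If $\lambda(v)\le R|\lambda|$, take $\mu'=\mu P+(\nu P)|_\Delta$ and $\nu'=(\nu P)|_{\Delta^c}$. Now \eqref{eq:drift} gives $\lambda P(v)\le\kappa\lambda(v)$ and $\nu'(v)\le\tau\nu(v)$, so only $h(\mu')$ remains to be bounded. If $|\nu|\ge|\mu|$, then
\[
h(\mu')\le h(\lambda P)\le H\lambda(v)\le2RH|\nu|.
\]
If $|\nu|<|\mu|$, then $\mu(v)\le2R|\mu|$, so at least half the mass of $\mu$ lies in $\{v\le4R\}$. Let $\delta'>0$ be the minimum of $\varphi(y-Ax)$ over $y\in\Delta$ and $v(x)\le4R$. On $\Delta$ the density of $\mu P$ is at least $\delta'|\mu|/2$, and that of $\nu P$ is at most $\|\varphi\|_\infty|\nu|$. Thus $\mu'\le(1+r)\mu P$ with $r=2\|\varphi\|_\infty|\nu|/(\delta'|\mu|)$. By \eqref{eq:mono},
\[
h(\mu')-h(\mu P)\le r\,h(\mu P)\le rH\cdot2R|\mu|=\frac{4R\|\varphi\|_\infty}{\delta'}\,H|\nu|.
\]

(ii) If $|\nu|\ge|\mu|$, take $\xi=\lambda$. Otherwise take $\xi=\nu+(|\nu|/|\mu|)\mu$. The centroid $u$ of $\mu$ has $\|u\|^2\le\mu(s)/|\mu|$, so
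\[
e(\lambda)-e(\mu)\le\int\|x-u\|^2\nu(dx)\le2\nu(s)+2|\nu|\,\|u\|^2\le2\,\xi(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound} under Condition~\ref{cond}(b)]
Choose $\Lambda\ge L$ so large that
\begin{equation}\label{eq:choice}
C_1\kappa\sum_{t\ge0}\min\{1/\Lambda,\theta^t\}\le\tfrac12 .
\end{equation}
Let $\lambda\in\F$ be a probability measure and put $N=\lambda(v)\ge1$. Split $\lambda_\emptyset=\lambda P$ into its restriction $\mu_\emptyset$ to $\{v\le\Lambda\}$ and the remainder $\nu_\emptyset$. Since $\varphi$ is bounded below on $\{v\le\Lambda\}$, we have $\mu_\emptyset\le C\varphi$, and so $h(\mu_\emptyset)\le2bC$. Also $|\nu_\emptyset|\le\kappa N/\Lambda$ and $\Psi(\lambda_\emptyset,\nu_\emptyset)\le\kappa N$, by \eqref{eq:drift}.

Suppose $\lambda_w=\mu_w+\nu_w$ has been defined for a word $w\in\M^t$. Choose $Q_w$ within $(2M)^{-t}$ of the infimum in \eqref{eq:dcoe} for $\mu_w$. Put $\lambda_{wi}=\lambda_w^iP$, and split it as $\mu_{wi}+\nu_{wi}$ by applying Lemma~\ref{lem:absorb}(i) to $\lambda_w^i=\mu_w^i+\nu_w^i$. By the Cauchy--Schwarz inequality, $\sum_i\Psi(\lambda_w^i,\nu_w^i)\le\Psi(\lambda_w,\nu_w)$. Hence $\sum_{w\in\M^t}\Psi(\lambda_w,\nu_w)\le\theta^t\kappa N$. The total mass of the remainders never increases, so
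\begin{equation}\label{eq:nt}
n_t:=\sum_{w\in\M^t}|\nu_w|\le\kappa N\min\{1/\Lambda,\theta^t\}.
\end{equation}

Let $G_w=h(\lambda_w)-h(\mu_w)$ and $D_w=c(\lambda_w,Q_w)-c(\mu_w,Q_w)$. Both are nonnegative. Using $Q_w$ in \eqref{eq:dcoe} for $\lambda_w$ and for $\mu_w$, and then Lemma~\ref{lem:absorb}(i), we get
\[
G_w\le D_w+C_1H|\nu_w|+(2M)^{-t}+\beta\sum_iG_{wi}.
\]
We iterate this from the empty word. The sums $\sum_{w\in\M^t}G_w\le\sum_{w\in\M^t}h(\lambda_w)$ are bounded in $t$ by Lemma~\ref{lem:basic} and \eqref{eq:mom}, so the discounted remainder tends to zero. With \eqref{eq:choice} and \eqref{eq:nt},
\begin{equation}\label{eq:close}
h(\lambda P)\le2bC+2+\tfrac12HN+\sum_{t\ge0}\sum_{w\in\M^t}D_w .
\end{equation}

To bound the last term, apply Lemma~\ref{lem:absorb}(ii) to each $\lambda_w^i$ with $w\in\M^t$ and add the resulting measures. This yields $\xi_t\le\lambda P^{t+1}$ with $|\xi_t|\le2n_t$ and $\sum_{w\in\M^t}D_w\le2\,\xi_t(s)$. Use $s\le a+(s-a)^+$ with $a=\theta^{-t/2}$. By \eqref{eq:mom} and \eqref{eq:nt},
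\[
\xi_t(s)\le N\big(2\kappa\theta^{t/2}+\alpha^t+\omega(\theta^{-t/2})\big).
\]
The right side is summable in $t$, because Condition~\ref{cond}(b) gives
\[
\sum_{t\ge0}\omega(\theta^{-t/2})\le\E\big[Z_0\,\#\{t\ge0:\theta^{-t/2}<Z_0\}\big]
\le\E\Big[Z_0\Big(1+\frac{2\log^+Z_0}{\log(1/\theta)}\Big)\Big]<\infty .
\]
So \eqref{eq:close} becomes $h(\lambda P)\le(C_2+H/2)N$. Taking the supremum over $\lambda$ gives $H\le2C_2$.
\end{proof}

\begin{remark}\label{rem:gap}
The proof of \cite[Lemma~5]{GLY} lets the encoder apply convex-cell quantizers to a simulated process $Y_t=X_t+A^t(Y_0-X_0)$. It treats this encoder as a randomized policy, which cannot beat the optimal discounted value.

If this is granted, Theorem~\ref{thm:bound} needs no Condition~\ref{cond}. Let $X_0\sim\mu$ and take $Y_0=0$, so that $\{Y_t\}$ is the source started at $0$ and is independent of $X_0$. Encode $\{Y_t\}$ with a nearly optimal tree code and add $A^t\E[X_0]$ to its reproductions. The extra distortion at time $t$ is $\E[\|A^t(X_0-\E[X_0])\|^2]$, so $h_\beta(\mu)\le\mu(s)/(1-\alpha^2)$. Section~\ref{sec:proof} then yields the full statement in \cite{GLY}.

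However, this encoder uses $X_0$, which the decoder does not know. The structural results of \cite{Wit,WV} remove such dependence, but they do not assert that the new cells are convex. For the couplings in \cite{GLY} the difficulty already arises at $t=0$: if $Y_0$ is a function of $X_0$, the cells are preimages of convex sets under that function. This is why we argue as above.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Choose $\beta_n\uparrow1$ such that $\rho_{\beta_n}$ converges, and call the limit $g$.

\emph{A lower bound for every policy.} Let $\Pi\in{\bf\Pi}^C_W$, with $\lambda_w$ and $Q_w$ as in \eqref{eq:tree}. By \eqref{eq:dcoe},
\[
c(\lambda_w,Q_w)\ge\rho_\beta|\lambda_w|+h_\beta(\lambda_w)-\beta\sum_ih_\beta(\lambda_{wi}).
\]
Multiply by $\beta^t$ and sum over $w\in\M^t$ and $t<T$. The terms in $h_\beta$ telescope, so Theorem~\ref{thm:bound} and \eqref{eq:drift} give
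\[
T\,J(\pi_0,\Pi,T)\ge\rho_\beta\sum_{t<T}\beta^t-\sum_{w\in\M^T}h_\beta(\lambda_w)\ge\rho_\beta\sum_{t<T}\beta^t-K_0\kappa\,\pi_0(v).
\]
Letting $\beta=\beta_n\uparrow1$, we obtain
\begin{equation}\label{eq:lower}
T\,J(\pi_0,\Pi,T)\ge Tg-K_0\kappa\,\pi_0(v).
\end{equation}

\emph{An upper bound for one stationary policy.} For $\mu\in\Z$ define
\[
h_*(\mu)=\sup_{k\ge1}\ \inf\big\{h_{\beta_n}(\mu'):\ n\ge k,\ \mu'\in\Z,\ \|\mu'-\mu\|_1<1/k\big\}.
\]
Equivalently, $h_*(\mu)$ is the least value of $\liminf_kh_{\beta_{n_k}}(\mu_k)$ over sequences $n_k\to\infty$ and $\mu_k\to\mu$. The function $h_*$ is lower semicontinuous and positively homogeneous, and $0\le h_*(\mu)\le K_0\mu(v)$.

Given $\mu$, take such sequences with $h_{\beta_{n_k}}(\mu_k)\to h_*(\mu)$. Choose $Q_k$ within $1/k$ of the infimum in \eqref{eq:dcoe} for $\beta_{n_k}$ and $\mu_k$. By Lemma~\ref{lem:compact} we may assume $Q_k\to Q$. Taking lower limits in \eqref{eq:dcoe} and using Lemma~\ref{lem:cont}, we find
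\begin{equation}\label{eq:acoi}
c(\mu,Q)+\sum_ih_*(\mu^iP)\le g|\mu|+h_*(\mu).
\end{equation}

The left side of \eqref{eq:acoi} is lower semicontinuous on $\Z\times\Qc$. By Theorem~\ref{thm:sel} it has a Borel minimizer $Q=\hat\eta(\mu)$, which then also satisfies \eqref{eq:acoi}. For probability measures outside $\Z$, let $\hat\eta$ be the one-cell quantizer. Let $\Pi^*\in{\bf\Pi}^C_{WS}$ be the policy $Q_t=\hat\eta(\pi_t)$.

Suppose $\pi_0\in\Z$. By homogeneity, \eqref{eq:acoi} holds for every pair $(\lambda_w,Q_w)$ generated by $\Pi^*$. Summing over all words of length less than $T$ gives
\[
T\,J(\pi_0,\Pi^*,T)\le Tg+h_*(\pi_0).
\]
If $\pi_0\notin\Z$, the first step costs at most $\pi_0(s)$ and leads to $\pi_1=\pi_0P\in\Z$, to which the last bound applies. In both cases,
\begin{equation}\label{eq:upper}
T\,J(\pi_0,\Pi^*,T)\le Tg+(1+K_0\kappa)\,\pi_0(v).
\end{equation}

By \eqref{eq:lower} and \eqref{eq:upper}, $J(\pi_0,\Pi^*)=g\le J(\pi_0,\Pi)$ for every $\Pi\in{\bf\Pi}^C_W$, which is (i). The same two inequalities give (ii) with $K=L(1+K_0\kappa)$. \hfill$\square$

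\begin{remark}\label{rem:rest}
Without Condition~\ref{cond}, part (i) still holds when $\pi_0$ is a point mass or $\pi_0\le r\varphi$ for some $r$. The construction of $\Pi^*$ is unchanged, except that $h_*$ may be infinite at some measures. Lemma~\ref{lem:basic} gives $h_*(\pi_0P)\le2b$ in the first case and $h_*(\pi_0)\le2br$ in the second, so $J(\pi_0,\Pi^*)\le g$. Conversely, every policy with its decoder is a tree code. The upper limit of Ces\`aro means is at least that of Abel means, so
\[
J(\pi_0,\Pi)\ge\limsup_{\beta\uparrow1}\,(1-\beta)V_\beta(\pi_0)\ge\limsup_{\beta\uparrow1}\rho_\beta\ge g .
\]
\end{remark}

\section{Conclusion}

Optimality of a stationary code and the $O(1/T)$ rate both follow from one growth bound on the relative discounted value function. That bound comes from translation invariance and monotonicity, and its proof never leaves the class of convex-cell codes. For $M\le d+1$, the logarithmic moment enters only in summing the extra distortions in \eqref{eq:close}. We do not know whether the rate $O(1/T)$ can fail without it.

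\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Let $Q_n\in\Qc$. For $i<j$, separate the cells $i$ and $j$ of $Q_n$ by an affine function $a^n_{ij}$ that is nonnegative on the first and nonpositive on the second. Normalize its coefficient vector to have unit length in $\R^{d+1}$. If one of the two cells is empty, a constant $\pm1$ will do. Put $a^n_{ji}=-a^n_{ij}$. Along a subsequence, each $a^n_{ij}$ converges to a nonzero affine function $a_{ij}$.

The sets $B_i=\{x:a_{ij}(x)>0\text{ for all }j\ne i\}$ are open, convex, and disjoint. Suppose no $a_{ij}$ vanishes at $x$, as is true for almost every $x$. For large $n$, each $a^n_{ij}(x)$ has the sign of $a_{ij}(x)$, and so $x\in B_{Q_n(x)}$. Thus $x$ lies in exactly one $B_i$, and $Q_n(x)=i$ for all large $n$.

It remains to assign the other points without losing convexity. For any $x$, each $a_{ij}\big(x+(\varepsilon,\varepsilon^2,\dots,\varepsilon^d)\big)$ is a nonzero polynomial in $\varepsilon$, so it has a fixed nonzero sign for small $\varepsilon>0$. Hence $x+(\varepsilon,\dots,\varepsilon^d)$ lies in one and the same $B_i$ for all small $\varepsilon>0$. Set $Q(x)=i$. Then $Q$ is Borel, its cells are convex because the $B_i$ are, and $Q_n\to Q$ almost everywhere along the subsequence.
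\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cont}]
Let $(\mu_n,Q_n)\to(\mu,Q)$, and form $\mu_n^i$ with $Q_n$ and $\mu^i$ with $Q$. Since $\mu$ has a density,
\[
\|\mu_n^i-\mu^i\|_1\le\|\mu_n-\mu\|_1+\mu(\{Q_n\ne Q\})\to0 .
\]
The kernel $P$ does not increase $L^1$ distances, which proves the first claim. For $\nu\ne0$ we have
\[
e(\nu)=\frac1{2|\nu|}\iint\|x-y\|^2\,\nu(dx)\,\nu(dy).
\]
Fatou's lemma, along subsequences whose densities converge almost everywhere, shows that $e$ is lower semicontinuous at every nonzero $\nu\in\Z$. It is also lower semicontinuous at $0$, since $e\ge0=e(0)$. This proves the second claim.
\end{proof}

\end{document}
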